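\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\divrg}{\operatorname{div}}

\title{Finitely many static tests determine neither the shape nor the area of an inclusion in a Reissner-Mindlin plate}
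\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We study the determination of an elastic inclusion in a Reissner-Mindlin plate in a very favourable situation: the plate and the inclusion are homogeneous, isotropic and known, and the whole boundary deformation is measured without error. We prove that for every finite family of boundary loads there are two simply connected inclusions with $C^\infty$ boundary which give exactly the same measurements. The ratio of their areas can be made larger than a constant $\Theta>1$ which depends only on the two materials. Hence no finite number of tests can close the gap between upper and lower size estimates.

\medskip
\noindent\textbf{Mathematical Subject Classifications (2020):} 35R30, 74K20, 74G75, 35B60.

\medskip
\noindent\textbf{Key words:} inverse problems, elastic plates, size estimates, non-uniqueness, analytic continuation.

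\section{Introduction}

Static loading is one of the simplest ways of inspecting a plate without damaging it. Forces and couples are applied along the edge, the deformation of the edge is recorded, and one tries to locate a region $D$ where the material has changed. Only finitely many tests can be carried out, so the basic question is what finitely many tests say about $D$.

For elastic inclusions the known answers concern the area of $D$. Two-sided estimates from one test were proved for Kirchhoff-Love plates in \cite{MRV07}. Morassi, Rosset and Vessella \cite{MRV18} obtained them for fat inclusions in Reissner-Mindlin plates, and rigid inclusions and cavities were treated in \cite{MR20}. The area is adopted in \cite{MRV18} as a realistic goal because no general uniqueness theorem is available. The method originates in electrical conduction \cite{AR98,KSS97,ARS00}, and it has been sharpened, using several measurements, in \cite{KKM12,MN12}. In the scalar setting, all boundary measurements together determine an inclusion \cite{Is88}, one or two suffice for classes of polygons \cite{FI89,Se96}, and local uniqueness holds in the plane \cite{AIP95}. The case of a smooth simply connected inclusion and two measurements was posed by Alessandrini \cite[Problem 3.2]{Al20}. For a \emph{rigid} inclusion in a thin plate a single test is enough, see \cite{MRV12}.

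Let us describe the problem for the plate. The rotation $\varphi$ and the deflection $w$ of a plate with mid-surface $\Omega$ satisfy
\begin{equation}\label{eq:plate}
\begin{cases}
\divrg\big(S_D(\varphi+\nabla w)\big)=0&\text{in }\Omega,\\
\divrg(\PP_D\nabla\varphi)-S_D(\varphi+\nabla w)=0&\text{in }\Omega,\\
S_D(\varphi+\nabla w)\cdot n=\overline Q,\quad(\PP_D\nabla\varphi)n=\overline M&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where the bending and shearing tensors $\PP_D,S_D$ take one value in $D$ and another outside $D$. If $W$ and $W_0$ are the works of the load with and without the inclusion, the estimates of \cite{MRV18} have the form
\begin{equation}\label{eq:size}
C_1\frac{|W-W_0|}{W_0}\le|D|\le C_2\frac{|W-W_0|}{W_0}.
\end{equation}
One may hope to do better by knowing the material of the inclusion, by applying many well chosen loads, and by measuring $(\varphi,w)$ on all of $\partial\Omega$. Our main result, Theorem \ref{theo:main}, shows that this gives neither $D$ nor $|D|$. For \emph{any} $N$ loads there are smooth Jordan domains $D_+,D_-$ with identical boundary deformations and
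\begin{equation}\label{eq:ratio}
|D_+|\ge\Theta|D_-|,
\end{equation}
where $\Theta>1$ does not depend on $N$, on the loads or on $\Omega$. Thus an estimate up to a fixed factor, as in \eqref{eq:size}, is the correct kind of statement about the area.

The difficulty is to obtain \emph{exact} equality of the data. We surround the defect by concentric rings, which we call a screen. The principal part of the plate system has double complex characteristics, and the lower order coupling rules out algebraic reflection formulas. Nevertheless, we show that deforming the rings produces any small change of the $N$ exterior fields whose singularities lie behind the screen, up to finitely many conditions. These conditions are met by inserting laminates. Here the coupling helps: it creates a Bessel term in the fundamental solution, whose monodromy shows that Betti's reciprocity is the only obstruction. Finally we place two screens so that they cross, one in $D_+$ and one in $D_-$. Each is cut open at a point hidden behind the other, and each compensates the cut in the other.

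Several ideas come from earlier work. Jordan domains with the same harmonic moments were constructed by Sakai \cite{Sa78}, and crossing annuli are familiar from such examples, see \cite{Za87}. Deforming an analytic boundary to fit a perturbed exterior field is the local solvability of inverse potential theory \cite{Ch75}. We also use the complex methods of Vekua \cite{Ve67} and Lewy \cite{Le59}, separation of singularities in the manner of Aronszajn \cite{Ar35}, and the lamination formula \cite{FM86,Al02}.

Section 2 fixes the notation and Section 3 states the main theorem. Section 4 develops the continuation of solutions across screens and states the control result (Theorem \ref{theo:core}). Section 5 contains the proof of Theorem \ref{theo:main}, and Section 6 that of Theorem \ref{theo:core}.

\section{Notation}

We identify $\R^2$ with $\C$ and write $\partial,\dbar$ for the complex derivatives. The disc of centre $p$ and radius $r$ is $B_r(p)$, and $B_r=B_r(0)$. A \emph{smooth Jordan domain} is the interior of a simple closed $C^\infty$ curve. For a matrix $A$, $\widehat A$ is its symmetric part and $\operatorname{dev}A=A-\frac12(\operatorname{tr}A)I$.

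For a deformation $u=(\varphi,w)$ we put
\[
\vartheta=\varphi_1+i\varphi_2,\qquad d(u)=\dbar\vartheta,\qquad\gamma(u)=\vartheta+2\dbar w .
\]
Thus $d$ and $\gamma$ are the complex forms of $\operatorname{dev}\widehat{\nabla\varphi}$ and of $\varphi+\nabla w$. The \emph{strain} of $u$ is the pair $(\widehat{\nabla\varphi},\varphi+\nabla w)$. It vanishes exactly for the \emph{rigid motions} $(b,\,b_0-b\cdot x)$. A \emph{medium} is a pair $(\PP,S)$ of bounded, measurable, uniformly positive tensors with the usual symmetries. Its energy form is
\[
a(u,v)=\int\PP\nabla\varphi\cdot\nabla\psi+S(\varphi+\nabla w)\cdot(\psi+\nabla w'),\qquad v=(\psi,w').
\]

We shall use Banach spaces of holomorphic functions, or of solutions of an elliptic system, with norms of supremum type. In these spaces a sequence is said to converge \emph{weakly} if it is bounded and converges locally uniformly. Closed balls are compact and metrizable for this convergence. Hence a weakly continuous isomorphism has a weakly continuous inverse. A linear operator is \emph{negligible} if it takes weakly null sequences to sequences tending to zero in norm. Such an operator is compact.

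\section{The inverse problem}

Let $\Omega$ be a bounded Lipschitz domain. The \emph{reference material} has bending tensor
\[
\PP A=2G\operatorname{dev}\widehat A+K(\operatorname{tr}A)I
\]
and scalar shearing modulus $S$, where $G,K,S$ are positive constants. In the notation of \cite{MRV18}, with thickness $h$ and Lam\'e moduli $\lambda,\mu$,
\[
G=\frac{h^3\mu}{12},\qquad K=\frac{h^3}{12}\,\frac{\mu(2\mu+3\lambda)}{2\mu+\lambda},\qquad S=h\mu .
\]
The \emph{inclusion material} is of the same form, with positive constants $\widetilde G,\widetilde K,\widetilde S$. We assume
\begin{equation}\label{eq:jump}
\widetilde G\ne G,\qquad\widetilde K\ne K,\qquad\widetilde S\ne S .
\end{equation}
This follows from either of the jump conditions imposed in \cite{MRV18}.

A \emph{load} is a pair $g=(\overline Q,\overline M)\in H^{-1/2}(\partial\Omega)\times H^{-1/2}(\partial\Omega,\R^2)$ which does no work on rigid motions. For every medium, the problem $a(u,v)=\langle g,v\rangle$ for all $v\in H^1$ has a solution, unique up to a rigid motion \cite{MRV17}. We denote by $u^D_g$ the solution of \eqref{eq:plate} with the inclusion material in $D$ and the reference material elsewhere.

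\begin{theo}\label{theo:main}
Assume \eqref{eq:jump}. There exist $0<\theta_-<\theta_+<\frac12$, depending only on the six moduli, with the following property.

Let $g_1,\dots,g_N$ be arbitrary loads, and let $\varepsilon>0$. Let $B_\sharp\Subset B\Subset\Omega$ be discs, and let $D_0\Subset B$ be a measurable set disjoint from $B_\sharp$. Then there exist smooth Jordan domains $D_+,D_-\Subset B$ such that, up to rigid motions,
\begin{equation}\label{eq:same}
u^{D_+}_{g_j}=u^{D_-}_{g_j}\quad\text{in }\Omega\setminus B,\qquad j=1,\dots,N,
\end{equation}
and
\begin{equation}\label{eq:areas}
|(D_\pm\triangle D_0)\setminus B_\sharp|<\varepsilon,\qquad\big|\,|D_\pm\cap B_\sharp|-\theta_\pm|B_\sharp|\,\big|<\varepsilon .
\end{equation}
If $D_0$ is a disc, $D_\pm$ can be chosen to contain any given smaller concentric disc.
\end{theo}

\begin{rem}
Three choices are of interest.
\begin{enumerate}[i)]
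\item For $D_0=\varnothing$ we obtain \eqref{eq:ratio} with any $\Theta<\theta_+/\theta_-$.
\item Taking $B_\sharp$ small, we find indistinguishable pairs arbitrarily close in measure to any given set $D_0\Subset B$.
\item Let $D_0$ and $B_\sharp$ be discs of the same radius $s$. Then we can arrange that at least half of the area of $D_\pm$ lies at distance more than $s/20$ from $\partial D_\pm$, and that $|D_+|/|D_-|$ is as close as we wish to $(1+\theta_+)/(1+\theta_-)>1$. So the gap persists under the fatness condition of \cite{MRV18}.
\end{enumerate}
The domains $D_\pm$ depend on the loads and have thin channels. The theorem does not exclude uniqueness under quantitative a priori bounds on $\partial D$.
\end{rem}

\section{Analytic continuation and control}

\subsection{Complex potentials}

Let $u$ be a solution in a disc, for any medium. Write the moment tensor $\tau=\PP\nabla\varphi$ as $\sm_0=\frac12(\tau_{11}+\tau_{22})$, $\sm=\frac12(\tau_{11}-\tau_{22})+i\tau_{12}$, and let $\sq$ be the complex form of $S(\varphi+\nabla w)$. The equations read $\Rea\partial\sq=0$ and $2\dbar\sm_0+2\partial\sm=\sq$. They are equivalent to the existence of a real $\chi$ and a complex $T$ in $H^1$ with
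\[
2i\dbar\chi=\sq,\qquad\partial T=\sm_0-i\chi,\qquad\dbar T=-\sm .
\]
Put $Y=(\vartheta,T,w,\chi)$. The transmission conditions on an interface say that $Y$ is continuous. In an annulus we consider only solutions with single-valued $Y$, that is, with balanced tractions on concentric circles. The $Y$ belonging to rigid motions form a six-dimensional space of \emph{trivial} solutions. We work modulo this space, and fix representatives by linear conditions when necessary.

In an isotropic phase $\sm_0=2K\Rea\partial\vartheta$, $\sm=2G\dbar\vartheta$ and $\sq=S\gamma$. Set
\[
\alpha=\frac1{4(K+G)}+\frac1{4G}\in\Big(0,\frac1{2G}\Big),\qquad\beta=\frac1{4(K+G)}-\frac1{4G}<0,
\]
\[
\Phi_1=T+2G\vartheta,\qquad\Phi_2=\bar\vartheta-\alpha\bar\Phi_1,\qquad\Phi_3=Sw-i\chi .
\]
Then $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ determines $Y$. Since $\partial\vartheta=\alpha\partial\Phi_1+\beta\overline{\partial\Phi_1}+i\chi/(2G)$, the equations become
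\begin{equation}\label{eq:sys}
\dbar\Phi_1=0,\qquad\dbar\Phi_2=\beta\,\partial\Phi_1+\frac{\Phi_3-\bar\Phi_3}{4G},\qquad\dbar\Phi_3=-\frac S2(\bar\Phi_2+\alpha\Phi_1).
\end{equation}
We denote by $\cH(O)$ the space of solutions of \eqref{eq:sys} in $O$ with finite norm
\[
\|\Phi\|_{\cH(O)}=\sup_O\big(|\Phi|+|\partial\Phi_1|+|\partial\Phi_3|\big).
\]
Between an exterior phase $e$ and an interior phase $i$, with $[G]=G^i-G^e$ and $[S]=S^i-S^e$, continuity of $Y$ means
\begin{equation}\label{eq:trans}
\Phi^i=\mathbf a\Phi^e+\mathbf b\bar\Phi^e .
\end{equation}
Here $\mathbf a$ is diagonal, with the positive entries
\[
a_1=1+2\alpha^e[G],\qquad a_2=1-2\alpha^i[G],\qquad a_3=\frac{S^e+S^i}{2S^e}.
\]
The real matrix $\mathbf b$ vanishes except for $b_{12}=2[G]$, $b_{21}$ and $b_{33}=[S]/(2S^e)$.

We use the standard regularity theory of elliptic systems \cite[Chapter 6]{Mo66} in the following form. A solution is analytic in each homogeneous phase, up to an analytic interface or an analytic traction-free boundary. Its one-sided $C^k$ norms are bounded locally by the $L^2$ norm of $Y$, uniformly for curves bounded in $C^\infty$.

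Accordingly we extend $\Phi$ to a holomorphic function $\Phi(z,\zeta)$ near the real points $\zeta=\bar z$, and put $\Psi(z,\zeta)=\overline{\Phi(\bar\zeta,\bar z)}$. Then \eqref{eq:sys} holds with $\partial_z,\partial_\zeta,\Psi$ in place of $\partial,\dbar,\bar\Phi$. Every identity has a \emph{mirror} identity, obtained by exchanging $z$ with $\zeta$ and $\Phi$ with $\Psi$. Note that $\Phi_1$ depends only on $z$, and $\Psi_1$ only on $\zeta$.

\begin{lem}[Riemann's formula]
There are entire vector functions $k,l$ and entire $3\times6$ matrices $\mathbf p,\mathbf q$, all with vanishing first row, such that locally, for any path $\Lambda$ from $(z,\zeta')$ to $(z',\zeta)$,
\begin{align}
\Phi(z,\zeta)={}&\Phi(z,\zeta')+(\zeta-\zeta')\Big(\beta\Phi_1'(z)+\frac{\Phi_3(z,\zeta')}{4G}\Big)e_2\notag\\
&+k(\zeta-\zeta')\Phi_1(z)+l(z-z')\Psi_1(\zeta)\label{eq:R}\\
&+\int_\Lambda\big[\mathbf p(z-t,\zeta-s)\,dt+\mathbf q(z-t,\zeta-s)\,ds\big](\Phi,\Psi)(t,s).\notag
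\end{align}
The form under the integral is closed.
\end{lem}

\begin{proof}
The vectors $V=(\Phi,\Phi_1')$ and $W=(\Psi,\Psi_1')$ satisfy $\partial_\zeta V=AV+A'W$ and $\partial_zW=AW+A'V$. The nonzero entries of these constant matrices are
\[
A_{24}=\beta,\quad A_{23}=-A'_{23}=\frac1{4G},\quad A_{31}=-\frac{S\alpha}2,\quad A'_{32}=-\frac S2 .
\]
Picard iteration gives entire matrices $P(x,y),Q(x,y)$ with
\[
P_y=PA-QA',\quad Q_x=QA-PA',\quad P(x,0)=0,\quad Q(0,y)=e^{yA}A'.
\]
The form $P(z-t,\zeta-s)V\,dt+Q(z-t,\zeta-s)W\,ds$ is closed. Integrating it along the broken line through $(z,\zeta)$ gives $V(z,\zeta)-e^{(\zeta-\zeta')A}V(z,\zeta')$. Now integrate by parts the terms containing $V_4\,dt=d\Phi_1$ and $W_4\,ds=d\Psi_1$. Since $P(x,0)=0$ and $Q(0,y)e_4=0$, the only endpoint terms are multiples of $\Phi_1(z)$ and $\Psi_1(\zeta)$. The first three rows give \eqref{eq:R}.
\end{proof}

The right hand side of \eqref{eq:R} is analytic in the endpoints of $\Lambda$, so it continues the solution analytically. We use this in two ways. In both, the bound for $\partial_z\Phi_3$ follows by differentiating the third row, which does not contain $\Phi_1'$.

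\smallskip
\noindent(I) \emph{Real paths.} A solution in a simply connected $O$ extends holomorphically to all $(z,\zeta)$ with $z,\bar\zeta\in O$. If $z$ and $\bar\zeta$ are joined in $O$ by a path of bounded length, then $\Phi,\Psi,\partial_z\Phi_1,\partial_z\Phi_3,\partial_\zeta\Psi_1,\partial_\zeta\Psi_3$ are bounded at $(z,\zeta)$ by $C\|\Phi\|_{\cH(O)}$. In annuli we always use nearly radial paths.

\smallskip
\noindent(II) \emph{Cauchy data.} Let $\Gamma$ be an analytic curve with Schwarz function $\sigma$, so that $\sigma(z)=\bar z$ on $\Gamma$. Let $O$ be an annulus or annular sector which contains $\Gamma$ or is adjacent to it, and in which $\sigma,\sigma'$ are holomorphic and bounded. Analytic Cauchy data on $\Gamma$ determine a unique solution near $\Gamma$. Suppose that the data $(\Phi,\Psi)(t,\sigma(t))$ extend holomorphically to $O$, and are bounded together with the $t$-derivatives of $\Phi_1$ and $\Phi_3$. Then the solution extends to an element of $\cH(O)$, with a corresponding bound. Indeed, take for $\Lambda$ an arc $t\mapsto(t,\sigma(t))$ from $z$ to $\Gamma$, followed by its image under $(t,s)\mapsto(\bar s,\bar t)$.

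\smallskip
Picard iteration also gives an entire solution with prescribed polynomial Goursat data $\Psi(z_0,\cdot)$. By truncating these data, every finite jet of a local solution is the jet of an entire solution.

\subsection{Screens}

Fix $N\ge1$ and put $M=6N$. A \emph{screen} with centre $0$ and base radius $r$ is given by radii
\begin{equation}\label{eq:spacing}
r_m=re^{x_m}\quad(1\le m\le M+1),\qquad x_m>2x_{m+1}>0 .
\end{equation}
Screens with other centres are obtained by translation. Let $\mathcal W$ be the space of families $h=(h_1,h_3,\dots,h_{M-1})$ of functions holomorphic in $|z|>r$, vanishing at infinity and with bounded derivative. Put $h_m=0$ for even $m$. For small $h$ and $m\le M$, the equation
\[
|z|^2=r_m^2+2\Rea h_m(z)
\]
defines an analytic curve $\Gamma_m$ near $|z|=r_m$. Layer $0$ lies outside $\Gamma_1$, layer $m$ between $\Gamma_m$ and $\Gamma_{m+1}$, and layer $M$ inside $\Gamma_M$. The odd layers, called the \emph{rings}, consist of the inclusion material, and the even ones of the reference material. The field in layer $m$ is $\Phi^m$, and $\Phi^0$ is the \emph{exterior field}. Put
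\[
A_0=\{r<|z|<re^{3x_1}\},\qquad A_m=\{r<|z|<re^{3x_m/2}\}.
\]
The Schwarz function of $\Gamma_m$ is the solution near $r_m^2/z$ of
\begin{equation}\label{eq:schwarz}
z\sigma_m=r_m^2+h_m(z)+\overline{h_m(\bar\sigma_m)}.
\end{equation}
By the implicit function theorem, $\sigma_m$ depends smoothly on $h$ in the algebra of holomorphic functions on $A_m$ with bounded derivative. By \eqref{eq:spacing}, $\bar\sigma_m$ maps $A_m$ into a fixed compact subset of $A_{m-1}$. It maps the part of $A_m$ inside $\Gamma_m$ into layer $m-1$, away from $\Gamma_{m-1}$.

\begin{prop}\label{prop:cauchy}
For small $h$ and $\Phi^0\in\cH(A_0)$ there are unique $\Phi^m\in\cH(A_m)$, $1\le m\le M$, satisfying the transmission conditions on all the $\Gamma_m$. The map $(\Phi^0,h)\mapsto\Phi^m$ is smooth and weakly continuous.
\end{prop}

\begin{proof}
By (I), $(\Phi^{m-1},\Psi^{m-1})(t,\zeta)$ is bounded for $t\in A_m$ and $\zeta$ in a disc of fixed radius about $r_m^2/t$. Its $\zeta$-derivatives are bounded by Cauchy's estimates. The $t$-derivatives of $\Phi_1,\Phi_3$ are bounded by (I), and those of $\Psi_2,\Psi_3$ by the mirror of \eqref{eq:sys}. Substitute $\zeta=\sigma_m(t)$. By \eqref{eq:trans} and the form of $\mathbf b$, the Cauchy data of $\Phi^m$ satisfy the hypotheses of (II). The substitution is given by a convergent power series in $\sigma_m-r_m^2/t$, so it is smooth in the norms involved. The same is true of the operations in \eqref{eq:R}. Weak continuity follows by dominated convergence.
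\end{proof}

The next result goes in the opposite direction. It starts from a solution of the physical transmission problem.

\begin{prop}\label{prop:lewy}
Let $\Sigma,\Sigma'$ be sectors with vertex $0$ and opening less than $2\pi$, with $\overline\Sigma\setminus\{0\}\subset\Sigma'$. Let $O'$ be the intersection of $\Sigma'$ with an open annulus containing $\overline{A_0}$. If $h$ is small and $Y$ is a solution in $O'$ for the medium of the screen, then its exterior field extends to $A_0\cap\Sigma$, and
\[
\|\Phi^0\|_{\cH(A_0\cap\Sigma)}\le C\|Y\|_{L^2(O')},
\]
with $C$ independent of $h$.
\end{prop}

\begin{proof}
Let $O$ be the part of $A_m\cap\Sigma$ inside $\Gamma_m$. Suppose that $\Phi^m$ has been continued to $O$ with the required bound. This holds for $m=M$ by regularity. We continue $\Phi^{m-1}$ to $O$.

Fix $z_1\in\Gamma_m\cap\Sigma$. For $t$ near $z_1$, apply \eqref{eq:R} to $\Phi^m$, and its mirror to $\Psi^{m-1}$, along an arc of $\zeta=\sigma_m(z)$ joining $(t,\sigma_m(t))$ and $(z_1,\bar z_1)$. The left hand sides are
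\[
\Phi^m(t,\bar z_1)\qquad\text{and}\qquad\Psi^{m-1}(z_1,\sigma_m(t)).
\]
By (I) both are holomorphic in all of $O$. The first is bounded, together with the derivatives of its first and third components. The second is bounded together with its derivative, and so is $(\Psi_1^{m-1})'(\sigma_m(t))$. This is because $\bar\sigma_m(O)$ lies in layer $m-1$, where we have $C^k$ bounds up to $\Gamma_m$.

The first rows give $\Phi_1^m$ and $\Psi_1^{m-1}$ on the curve. Since $\mathbf a$ is invertible, \eqref{eq:trans} expresses all the Cauchy data linearly through $(\Phi^m,\Psi^{m-1})(t,\sigma_m(t))$. Solve the other four equations first for the third and then for the second components. We obtain a linear Volterra system of the second kind with bounded holomorphic kernels, whose solution is holomorphic and bounded in $O$. Differentiating the equations shows that $\Phi_3^m$, $\Psi_3^{m-1}$ and $\Psi_2^{m-1}$ have bounded $t$-derivatives on the curve. By \eqref{eq:trans}, so do $\Phi_1^{m-1}$ and $\Phi_3^{m-1}$. Now (II) applies, and we conclude by descending induction on $m$.
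\end{proof}

\subsection{Deforming a screen}

Fix $\rho$ with $r_{M+1}^2/r<\rho<r_M$. Let $\cD$ be the space of those elements of $\cH(\{r<|z|<\rho\})$, for the reference material, which have zero traction on $|z|=\rho$. Let $\cD_0\subset\cD$ consist of the elements with finitely many angular Fourier modes. Each mode solves an ordinary differential system, so these elements extend to $0<|z|<\rho$. Taking Fej\'er means shows that every element of $\cD$ is a weak limit of elements of $\cD_0$.

Fix a medium in $B_\rho$ which equals the reference material near $r\le|z|\le\rho$. For $\Phi\in\cH(A_M)$, let $\widehat\Phi$ be the solution in $B_\rho$ with the same traction on $|z|=\rho$, and put
\[
\mathfrak d\Phi=\Phi-\widehat\Phi\in\cD .
\]
Thus $\mathfrak d\Phi=0$ means that $\Phi$ extends to a solution in $B_\rho$. The map $\Phi\mapsto\widehat\Phi$ is negligible.

Let $U=(U_1,\dots,U_N)$ be exterior fields which are solutions near $\overline{A_0}$. For each of them, let $\dot\Phi^m$ be the derivative of $\Phi^m$ at $h=0$ in the direction $h$. We compute the operator
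\[
L:\mathcal W\to\cD^N,\qquad Lh=\mathfrak d\dot\Phi^M,
\]
up to negligible terms. Now $\sigma_m=r_m^2/z$, and we use this notation also for $m=M+1$. Define the \emph{symbol}
\[
\fs^m(z)=(\partial_z\dot\Phi_1^m,\ \dot\Phi_2^m,\ \partial_z\dot\Phi_3^m)(z,\sigma_{m+1}(z)),\qquad\fs^0=0 .
\]
Differentiating \eqref{eq:trans} gives, on $\zeta=\sigma_m(z)$,
\[
\dot\Phi^m=\mathbf a\dot\Phi^{m-1}+\mathbf b\dot\Psi^{m-1}+J\dot\sigma_m,\qquad\dot\Psi^m=\mathbf b\dot\Phi^{m-1}+\mathbf a\dot\Psi^{m-1}+J^*\dot\sigma_m .
\]
The vectors $J,J^*$ are linear combinations of the unperturbed Cauchy data and their derivatives, so they are holomorphic across $|z|=r$. From $J=\partial_\zeta(\mathbf a\Phi^{m-1}+\mathbf b\Psi^{m-1}-\Phi^m)$ and \eqref{eq:sys} we find
\[
J_1=2[G]\,d_m,\qquad J_3=\tfrac12[S]\,\gamma_m ,
\]
where $d_m,\gamma_m$ are the complexified strains $d,\gamma$ of $\Phi^{m-1}$ at $(z,\sigma_m(z))$.

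Let $h$ run through a weakly null sequence. Write $\simeq$ for equality up to terms which tend to zero uniformly in a thin collar $r<|z|<r+\eta$. A weakly null sequence with bounded $z$-derivatives is $\simeq0$. By \eqref{eq:schwarz}, $\dot\sigma_m\simeq0$ and $\dot\sigma_m'\simeq h_m'/z$. For $\zeta$ near $\sigma_m(z)$, all components of $(\dot\Phi^{m-1},\dot\Psi^{m-1})$ other than $\dot\Phi_2^{m-1}$ are $\simeq0$, and hence so are their $\zeta$-derivatives. By the mirror of \eqref{eq:sys},
\[
\partial_z\dot\Psi_2^{m-1}\simeq0,\qquad\partial_z\dot\Psi_3^{m-1}\simeq-\tfrac12S^e\dot\Phi_2^{m-1}.
\]
Therefore, on the curve and with $\fs=\fs^{m-1}$,
\[
\frac{d}{dz}\dot\Phi_1^m\simeq a_1\fs_1+\frac{J_1h_m'}z,\qquad\dot\Phi_2^m\simeq a_2\fs_2,\qquad\dot\Psi_1^m\simeq b_{12}\fs_2,
\]
\[
\frac d{dz}\dot\Phi_3^m\simeq a_3\fs_3-\frac{b_{33}S^e}2\fs_2+\frac{J_3h_m'}z ,
\]
while $\dot\Phi_1^m,\dot\Phi_3^m,\dot\Psi_2^m,\dot\Psi_3^m\simeq0$.

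Insert this in \eqref{eq:R} with $\zeta'=\sigma_m(z)$ and $\zeta=\sigma_{m+1}(z)$. The integral is $\simeq0$. So is its $z$-derivative, apart from the endpoint contribution, which is a holomorphic multiple of $\fs_2$. We obtain
\begin{equation}\label{eq:rec}
\fs^m\simeq\mathbf N_m\Big[\fs^{m-1}+\frac{h_m'}z\Big(\frac{J_1}{a_1},0,\frac{J_3}{a_3}\Big)^T\Big],\qquad
\mathbf N_m=\begin{pmatrix}a_1&0&0\\a_1\beta^i(\sigma_{m+1}-\sigma_m)&a_2&0\\ *&*&a_3\end{pmatrix}.
\end{equation}
The entries $*$ are holomorphic in $z\neq0$, $r_m$, $r_{m+1}$, and do not depend on the fields. For the $N$ fields together, \eqref{eq:rec} gives
\[
\fs^M\simeq\mathbf C(z)h'(z).
\]
Here $\mathbf C$ is a $3N\times3N$ matrix, holomorphic near $|z|=r$. Its column with odd index $m$ consists of the $N$ blocks
\begin{equation}\label{eq:col}
z^{-1}\mathbf N_M\cdots\mathbf N_m\Big(\frac{2[G]}{a_1}d_{m}(U_j),\ 0,\ \frac{[S]}{2a_3}\gamma_{m}(U_j)\Big)^T,\qquad j=1,\dots,N .
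\end{equation}
We call the screen \emph{nondegenerate} for $U$ if $\det\mathbf C\ne0$ on $|z|=r$. Once the $r_m$ are fixed, $\mathbf C$ does not depend on $r$. So if $\det\mathbf C\not\equiv0$, an arbitrarily small change of $r$ makes the screen nondegenerate.

\begin{prop}\label{prop:fred}
Let the screen be nondegenerate for $U$, and let $F_0\subset\cD_0^N$ be finite-dimensional. There are a weakly closed subspace $\cZ\subset\cD^N$, a bounded and weakly continuous operator $Q:\cZ\to\mathcal W$, and a finite-dimensional $F\subset\cD_0^N$, such that
\[
(x,y_0,y)\mapsto LQx-y_0-y
\]
is an isomorphism of $\cZ\times F_0\times F$ onto $\cD^N$.
\end{prop}

\begin{proof}
For $x\in\cD^N$ define $\fs x$ in the same way as $\fs^M$. Expand $\mathbf C^{-1}\fs x=\sum c_nz^n$ in a collar, and let $Qx=h$, where $h'=\sum_{n\le-2}c_nz^n$. The remaining part of the series is holomorphic across $|z|=r$. Hence $\fs(LQx-x)\simeq0$ along weakly null sequences.

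Next, if $\Phi$ is weakly null in $\cD$ and $\fs\Phi\simeq0$, then $\Phi\to0$ in norm. Indeed $\Phi_1'\simeq0$, and \eqref{eq:R} along a real radial path gives first $\Phi_2\simeq0$ and then $\partial\Phi_3\simeq0$ at real points. Away from the collar we use interior and boundary regularity. Thus $LQ=I+\mathcal K$ with $\mathcal K$ negligible.

Let $\cZ$ be a complement of the finite-dimensional space $(I+\mathcal K)^{-1}F_0$, defined by the vanishing of finitely many weakly continuous functionals. Then $(I+\mathcal K)\cZ\oplus F_0$ is closed and has finite codimension. If a functional $\ell$ annihilates it, then $\ell(I+\mathcal K)$ is weakly continuous, and hence so is $\ell$. Therefore $\ell$ cannot vanish on $\cD_0^N$ unless $\ell=0$. It follows that there is a complement $F\subset\cD_0^N$.
\end{proof}

We now show that thin screens are nondegenerate for generic fields. Let $\cJ=\cJ_n(r_0)$ be the space of $n$-jets at the point $r_0$ of solutions for the reference material, modulo trivial solutions.

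\begin{lem}\label{lem:generic}
Every interval of positive radii contains an $r_0$ for which there exist a vector $\xi$ with $\xi_m>2\xi_{m+1}>0$, an integer $n$ and a nonzero polynomial $\Pi$ on $\cJ^N$ with the following property.

Let $U$ be an $N$-tuple of solutions in $B_\delta(r_0)$ on whose jets $\Pi\ne0$. If $U'$ is uniformly close enough to $U$ in $B_\delta(r_0)$, and $|c|$, $|r-r_0|$ and $t>0$ are small enough, then the screen with centre $c$, base radius $r$ and $x=t\xi$ has $\det\mathbf C\ne0$ for $U'$ at the point $c+r$.
\end{lem}

\begin{proof}
Let $\Delta(U;r,x)$ be $\det\mathbf C$ at $z=r$, for centre $0$. By (II) it is defined and analytic in $(r,x)$ for all small $x$, whether or not \eqref{eq:spacing} holds. Formula \eqref{eq:R} preserves orders of vanishing in $(z-r,\zeta-r,x)$. Hence each Taylor coefficient of $\Delta$ at $x=0$ is a polynomial in a finite jet of $U$ at $r$.

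We claim that $\Delta\not\equiv0$. Choose $x_1=x_2>x_3=x_4>\dots>x_{M-1}=x_M>x_{M+1}$. Crossing the same circle twice restores the field, so for odd $m$ the numbers $d_m,\gamma_m$ are the strains of $U_j$ itself at $(r,r_m^2/r)$. On the line $z=r$ we have
\[
d=\partial_\zeta\Psi_2,\qquad\gamma=\tfrac12(\Psi_2+\alpha\Phi_1)+S^{-1}\partial_\zeta\Psi_3 .
\]
So these numbers can be prescribed arbitrarily through the Goursat data. Assign three odd indices to each $j$. Give $(d_m,\gamma_m)(U_j)$ the values $(1,0),(1,0),(0,1)$ at these indices, and $(0,0)$ at the other odd indices.

The matrix $\mathbf C$ is then block diagonal, and in each block the third column is a nonzero multiple of $e_3$. The ratio of the second to the first component of $\mathbf N_M\cdots\mathbf N_me_1$ is
\[
\sum_{l=m}^M\beta_l(\sigma_{l+1}-\sigma_l)\prod_{l'>l}\frac{a_2^{(l')}}{a_1^{(l')}},
\]
where $\beta_l<0$ belongs to layer $l$ and $a^{(l')}$ to $\Gamma_{l'}$. The terms with odd $l$ vanish and those with even $l$ are positive. The ratios for distinct odd $m$ are therefore distinct. By \eqref{eq:jump} each block is invertible, which proves the claim.

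Let $p$ be the least degree for which the homogeneous Taylor term $\Delta_p(U;r,x)$ does not vanish identically, for $r$ in the given interval. Choose $r_0$, and $\xi$ in the open cone above, so that $\Pi=\Delta_p(\,\cdot\,;r_0,\xi)\ne0$. We have
\[
\Delta(U';r,t\xi)=t^p\big(\Delta_p(U';r,\xi)+O(t)\big)
\]
uniformly for bounded $U'$. The assertion follows by continuity, after translating $U'$ by $c$.
\end{proof}

\subsection{Laminates and the control theorem}

We recall some facts on $H$-convergence, see \cite{FM86} and \cite[Chapters 1 and 2]{Al02}. It is local and metrizable. It is implied by convergence in measure, and it is unaffected by changes on sets whose measure tends to zero.

We say that media $(\PP_n,S_n)$ $H$-converge if $\PP_n$ does so in the sense of plane elasticity and $S_n$ in the sense of conductivity. Then the solutions for a given load converge weakly in $H^1$, and their moments and shear forces converge weakly in $L^2$. This follows from the div-curl lemma, because $\divrg(\PP_n\nabla\varphi_n)$ and $\operatorname{curl}(\varphi_n+\nabla w_n)$ are bounded in $L^2$, and the shear force is divergence free.

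Let $\nu_\theta=(\cos\theta,\sin\theta)$, and define $\mathbb L_\theta$ by
\[
\mathbb L_\theta\tau\cdot\tau=\frac{(\sm_0+\Rea(\sm e^{-2i\theta}))^2}{K+G}+\frac{(\Ima(\sm e^{-2i\theta}))^2}G .
\]
Given directions $\theta_i$, weights $t_i>0$ with sum one, and $f\in(0,1)$, there is a sequential laminate with fraction $f$ of inclusion material whose $H$-limit is
\begin{equation}\label{eq:lam}
\begin{aligned}
\PP^f&=\PP+f\Big[(\widetilde\PP-\PP)^{-1}+(1-f)\sum t_i\mathbb L_{\theta_i}\Big]^{-1},\\
S^f&=SI+f\Big[(\widetilde S-S)^{-1}I+(1-f)S^{-1}\sum t_i\,\nu_{\theta_i}\otimes\nu_{\theta_i}\Big]^{-1}.
\end{aligned}
\end{equation}
For a single direction $\theta$ this is the \emph{simple laminate}, the limit of parallel stripes. Its tensors are analytic in $f$ near $f=0$.

Let $\cT_\theta(u,v)$ be the derivative at $f=0$ of the energy density of the simple laminate. Its bending part is given by
\[
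(\widetilde\PP-\PP)-(\widetilde\PP-\PP)\widetilde{\mathbb L}_\theta(\widetilde\PP-\PP),
\]
where $\widetilde{\mathbb L}_\theta$ is formed with $\widetilde G,\widetilde K$. Its shearing part has degree $2$ in $\theta$. Hence $\cT_\theta(u,v)$ is a trigonometric polynomial in $\theta$, and
\begin{equation}\label{eq:four}
\text{its coefficient of }e^{-4i\theta}\text{ is }\ c_4\,d(u)d(v),\qquad c_4=-4\widetilde\beta(\widetilde G-G)^2\ne0 .
\end{equation}

A \emph{pattern} in a disc $H$ is a medium formed by finitely many disjoint closed discs in $H$, with the reference material between them. One of these discs, $B_*$, is fixed and filled with the inclusion material. The others are filled with simple laminates.

For two solutions in an annulus, let $\omega(u,v)$ be the work of the tractions of $u$ on $v$ along a concentric circle, minus the work of those of $v$ on $u$. By Green's formula it is the same for all homologous curves, also across interfaces. A tuple $U$ is \emph{reciprocal} if $\omega(U_i,U_j)=0$ for all $i,j$. Every tuple of solutions in a disc is reciprocal.

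\begin{theo}\label{theo:core}
Let $g_1,\dots,g_N$ be linearly independent loads. Let $B\Subset\Omega$ be a disc centred at $0$, fix any medium in $B_R\Subset B$, and let $\varepsilon>0$. There exist
\begin{itemize}
\item numbers $r_0,c>0$ with $B_{r_0+100c}\Subset B$,
\item a pattern in a disc $H\Subset B_{r_0-100c}\setminus\overline{B_R}$, with fractions $f^*$,
\item a screen centred at $0$, called the core, with $A_0\subset\{||z|-r_0|<c\}$ and $|H|+|A_0|<\varepsilon$,
\end{itemize}
with the following properties. Fill the rest of $\Omega$ with the reference material, and let $U^*$ be the tuple of exterior fields produced by the loads.
\begin{enumerate}[i)]
\item $U^*$ extends as a solution to $\{||z|-r_0|<100c\}$.
\item There are arbitrarily thin screens, centred at $c$ and at $-c$, with base radius arbitrarily close to $r_0+3c$, which are nondegenerate for $U^*$.
\item On a neighbourhood of $U^*$ in $\cH(A_0)^N$ there is a continuous map $U\mapsto(h,f)$, equal to $(0,f^*)$ at $U^*$. Every reciprocal $U$ in this neighbourhood is the tuple of exterior fields of solutions in the disc, for the medium with deformation $h$ of the core and fractions $f$ in the pattern.
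\end{enumerate}
\end{theo}

The proof is given in Section 6.

\section{Proof of Theorem \ref{theo:main}}

The numbers $\theta_\pm$ come from the following lemma.

\begin{lem}\label{lem:two}
There is a constant medium which is an $H$-limit of mixtures of the two materials for two different volume fractions $0<\theta_-<\theta_+<\frac12$.
\end{lem}

\begin{proof}
The derivative of \eqref{eq:lam} at $f=0$ is the pair of inverses of two quadratic forms. In the coordinates $(\sm_0,\sm,\bar\sm)$ and $(\sq,\bar\sq)$, their matrices are
\[
\begin{pmatrix}p&a&\bar a\\a&b&q\\\bar a&q&\bar b\end{pmatrix},\qquad\begin{pmatrix}sa&q'\\q'&s\bar a\end{pmatrix}.
\]
The constants
\[
p=\frac1{\widetilde K-K}+\frac1{K+G},\qquad q=\alpha+\frac1{2(\widetilde G-G)},\qquad q'=\frac1{2(\widetilde S-S)}+\frac1{4S}
\]
and $s$ are nonzero. The numbers $a,b$ are fixed nonzero multiples of $\sum t_ie^{-2i\theta_i}$ and $\sum t_ie^{-4i\theta_i}$, so $(a,b)$ fills a neighbourhood of $0$ in $\C^2$.

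We claim that the nine entries of the two inverses and the constant $1$ are linearly independent functions of $(a,b)$. The first determinant is
\[
\Delta=p(b\bar b-q^2)-a^2\bar b-\bar a^2b+2qa\bar a,
\]
and the cofactors are, up to sign,
\[
b\bar b-q^2,\quad a\bar b-q\bar a,\quad\bar ab-qa,\quad\bar a^2-p\bar b,\quad a^2-pb,\quad a\bar a-pq .
\]
A linear relation says that a combination of $\Delta$ and these cofactors equals $R_0\Delta$, where $R_0$ is a combination of $1,a,\bar a$ divided by $s^2a\bar a-q'^2$. Comparing the coefficients of $b\bar b$ shows that $R_0$ is constant, and hence its numerator is zero. The seven polynomials above are linearly independent, which proves the claim.

Choose ten sequential laminates whose derivatives, with the number $1$ appended, form a basis of $\R^{9}\times\R$. Give them fractions $f_1,\dots,f_{10}$ and laminate the resulting media in equal proportions. The effective medium is analytic in $f$. To first order it is the arithmetic mean of the ten media, since all of them reduce to the reference material at $f=0$. Hence the map taking $f$ to the effective medium and the total fraction is a local diffeomorphism at $0$. The image of the set of small positive $f$ is open, so it contains two points with the same medium and different fractions.
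\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We may assume that $N\ge1$, that the loads are independent, and that $B$ is centred at $0$. Choose $R$ with $D_0\cup B_\sharp\Subset B_R\Subset B$. In $B_R$ put the inclusion material in $D_0$, the medium of Lemma \ref{lem:two} in $B_\sharp$, and the reference material elsewhere. Apply Theorem \ref{theo:core} with $\varepsilon/4$, and put $\varrho=r_0+3c$.

\medskip
\noindent\emph{Step 1. Two crossing screens.}
Take nondegenerate screens $\mathcal S_\pm$ centred at $\pm c$. Choose them so thin that their annuli $A_0^\pm$ have area less than $\varepsilon/4$ and lie in $\{||z\mp c|-\varrho|<c/100\}$. Let $K_\pm$ be the closed discs bounded by their base circles.

By (II) and Theorem \ref{theo:core} i), the continuation of $U^*$ through $M$ circles with centre $\pm c$ and radii near $\varrho$ is defined in $\{||z\mp c|-\varrho|<8c\}$. It depends continuously on the radii and equals $U^*$ when they coincide. This annulus contains the closure of the annulus $A_0$ of the core. Hence, if $\mathcal S_\pm$ are thin enough, the inner fields $\Phi^M[U^*,0]$ are as close to $U^*$ in $\cH(A_0)^N$ as we wish.

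Let $\cX_\pm$ be the space of $N$-tuples of solutions for the reference material in $\Omega\setminus K_\pm$, with finite energy near $\partial\Omega$, zero traction on $\partial\Omega$ and finite $\cH(A_0^\pm)$ norm. This norm controls the energy away from $K_\pm$. Put
\[
\mathcal R(e)_{ij}=\langle g_i,e_j\rangle-\langle g_j,e_i\rangle .
\]
Then $U^*+e$ is reciprocal if and only if $\mathcal R(e)=0$.

Apply Proposition \ref{prop:fred} to $\mathcal S_\pm$, with $F_0=0$ and with $\mathfrak d$ formed for the homogeneous disc. By the implicit function theorem, for small $e\in\cX_\pm$ the equation
\[
\mathfrak d\big(\Phi^M[U^*+e,Qx]-\Phi^M[U^*,0]\big)=y
\]
has a unique small solution $(x,y)\in\cZ\times F$. It depends weakly continuously on $e$, since weak limits of solutions are solutions. The inner field is then the sum of $\Phi^M[U^*,0]$, of $y\in\cD_0^N$, and of a small solution in the whole disc. It therefore extends to the core, stays close to $U^*$ there, and varies continuously in $\cH(A_0)^N$. If $\mathcal R(e)=0$ it is reciprocal, and Theorem \ref{theo:core} iii) applies.

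We have obtained the following. For $e$ in
\[
\mathcal B_\pm=\{e\in\cX_\pm:\ \|e\|\le\eta,\ \mathcal R(e)=0\},
\]
with $\eta$ small, there is a medium $E_\pm(e)$ whose solutions for the loads $g_j$ equal $U^*+e$ outside $\mathcal S_\pm$. It consists of the given medium in $B_R$, the pattern, the deformed core and the deformed screen $\mathcal S_\pm$. Its curves, in $C^\infty$, and its fractions depend continuously on $e$ for weak convergence. They can be kept as close as we wish to the undeformed circles and to $f^*$.

\medskip
\noindent\emph{Step 2. Jordan domains.}
We describe the construction for the sign $+$; the other is symmetric. Put
\[
p_+=c-\varrho,\qquad Z=B_{\varrho-c/8}(c)\cup B_{c/4}(p_+).
\]
The set $Z$ is connected and meets every circle of $\mathcal S_+$. The essential point is that
\begin{equation}\label{eq:hidden}
B_{3c/2}(p_+)\Subset K_- .
\end{equation}

For an integer $n$, form the union of the following sets:
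\begin{itemize}
\item $D_0$, $B_*$, and the undeformed rings of the core and of $\mathcal S_+$;
\item the $n$th term of a sequence of subsets of $B_\sharp$ which realizes Lemma \ref{lem:two} with fraction $\theta_+$;
\item in each laminate disc, the stripes $0<n\,x\cdot\nu_\theta<f^*\pmod 1$.
\end{itemize}
Modify this union inside $B_{r_0-c}$, on a set of measure less than $1/n$, so that its boundary consists of finitely many disjoint smooth closed curves. Each of these curves meets $Z$.

If there is more than one curve, some arc in $Z$ joins two of them transversally and meets no curve in its interior. Add a thin band along the arc if the arc lies outside the set, remove one if it lies inside, and round off the corners. The two curves merge into one, which still meets $Z$. After finitely many steps, and a further change of measure less than $1/n$, we have a smooth Jordan domain $D_n$. If $D_0$ is a disc, we keep the prescribed smaller closed disc inside the set and delete it from $Z$.

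Next we define a smooth diffeomorphism $\Xi_{n,e}$, equal to the identity outside disjoint thin collars of the circles and outside the laminate discs. In the collars it moves points radially and takes the circles to the curves of $E_+(e)$. In a laminate disc it is
\[
x\mapsto x+(f-f^*)\,n^{-1}\,\psi(n\,x\cdot\nu_\theta)\,\eta_n(x)\,\nu_\theta .
\]
Here $\psi$ is smooth and $1$-periodic, with $\psi(0)=0$ and $\psi(f^*)=1$. The function $\eta_n$ is a cutoff in the disc, equal to $1$ at distance more than $n^{-1/2}$ from its boundary, with $|\nabla\eta_n|\le C\sqrt n$. Where $\eta_n=1$, this map changes the fraction of the stripes from $f^*$ to $f$. The derivatives of $\Xi_{n,e}$ are bounded uniformly in $n$ and $e$. Put
\[
D_{+,n}(e)=\Xi_{n,e}(D_n).
\]

These smooth Jordan domains have the following properties.
\begin{enumerate}[a)]
\item For fixed $n$ they depend continuously on $e$, in measure.
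\item Their media equal $E_+(e)$ outside $B_{\varrho-c/8}(c)\cup B_{c/3}(p_+)$.
\item If $n\to\infty$ and $e_n\to e$ weakly, the media of $D_{+,n}(e_n)$ $H$-converge to $E_+(e)$.
\item They satisfy \eqref{eq:areas} for large $n$, uniformly in $e$.
\end{enumerate}

\medskip
\noindent\emph{Step 3. The error is hidden.}
Let $v$ be the difference between the tuples of solutions for $D_{+,n}(e)$ and for $E_+(e)$. By c) and the compactness of $\mathcal B_+$, its potentials $Y$ tend to zero in $L^2(B)$, uniformly in $e$. By b) and Proposition \ref{prop:lewy}, its exterior field $\Phi$ extends to the complement of $K_+\cup\overline{B_{2c/3}(p_+)}$. Its $\cH$ norm there, within $B_{r_0+50c}$, tends to zero uniformly in $e$.

Let $\chi_0$ be a smooth real function, equal to $0$ in $B_{3c/4}(p_+)$ and to $1$ outside $B_c(p_+)$. Outside $K_+$, the function $\chi_0\Phi$ solves \eqref{eq:sys} with the source
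\[
\big(\Phi_1\dbar\chi_0,\ \ \Phi_2\dbar\chi_0-\beta\Phi_1\partial\chi_0,\ \ \Phi_3\dbar\chi_0\big).
\]
Its first and third components are Lipschitz and its second is bounded. Extend it into $K_+$ by reflection and cutoff, with the same regularity and with support in $B_{5c/4}(p_+)$.

Convolution with a fundamental solution of the elliptic system \eqref{eq:sys} gives a solution $\Phi'$ for this source in the plane, locally in $W^{1,p}$ for all $p<\infty$. The first and third equations then show that $\Phi_1'$ and $\Phi_3'$, the corresponding components of $\Phi'$, are $C^1$. The tractions of $\Phi'$ on $\partial\Omega$ are balanced. Subtract the solution for the homogeneous plate $\Omega$ with these tractions, and call the result $v_{+-}$. By \eqref{eq:hidden}, $v_{+-}\in\cX_-$. Moreover $v_{++}=\chi_0\Phi-v_{+-}$ belongs to $\cX_+$.

Treating the other sign in the same way, we find that the solutions for $D_{\pm,n}(e_\pm)$ are, outside $B$,
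\begin{equation}\label{eq:total}
U^*+e_\pm+v_{\pm+}+v_{\pm-},\qquad v_{\pm+}\in\cX_+,\quad v_{\pm-}\in\cX_- .
\end{equation}
The norms of the four terms $v$ tend to zero as $n\to\infty$, uniformly in $e_\pm$. For fixed $n$ they depend weakly continuously on $e_\pm$. This follows from a), normal families and uniqueness of analytic continuation. Since the solutions for both media are reciprocal,
\begin{equation}\label{eq:recip}
\mathcal R(v_{\pm+}+v_{\pm-})=0 .
\end{equation}

\medskip
\noindent\emph{Step 4. A fixed point.}
The operator $\mathcal R$ maps $\cX_+\cap\cX_-$ onto the antisymmetric matrices. To see this, consider the fields produced in the homogeneous plate by balanced sources in a small disc about $0$. If a load does no work on any of them, then by reciprocity its own homogeneous solution is rigid in that disc, and so the load is zero. Hence the $N$ functionals $\langle g_i,\cdot\rangle$ are independent on these fields. Fix a linear right inverse $\mathcal R^{-1}$, and define
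\[
e_+'=v_{-+}-v_{++}+q,\qquad e_-'=v_{+-}-v_{--}+q,\qquad q=-\mathcal R^{-1}\mathcal R(v_{-+}-v_{++}).
\]
Then $\mathcal R(e_+')=0$, and $\mathcal R(e_-')=0$ by \eqref{eq:recip}. For large $n$, the map $(e_+,e_-)\mapsto(e_+',e_-')$ takes the convex, weakly compact set $\mathcal B_+\times\mathcal B_-$ continuously into itself. By the Schauder-Tychonoff theorem it has a fixed point. There both expressions in \eqref{eq:total} equal $U^*+v_{-+}+v_{+-}+q$. This is \eqref{eq:same} for $D_\pm=D_{\pm,n}(e_\pm)$.
\end{proof}

\section{Proof of Theorem \ref{theo:core}}

For a pattern $\mathfrak m$ in $H$, let $H_{\mathfrak m}$ be the connected open set occupied by the reference material. Call a family of patterns \emph{open} if adding to one of its members any further disc, with any direction and a sufficiently small fraction $f>0$, again gives a member. The next lemma shows that reciprocity is the only obstruction to control by laminates.

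\begin{lem}\label{lem:key}
Let a nonempty open family be given. Suppose that to each of its patterns there correspond solutions $u_1,\dots,u_N$ in $H$, independent modulo rigid motions in $H_{\mathfrak m}$, and solutions $v_1^\lambda,\dots,v_N^\lambda$ in $H$ which depend linearly on $\lambda\in\R^q$. Suppose that all of them are differentiable in $H^1(H)$, at $f=0$, with respect to the fraction of an added disc.

Then the family contains a pattern with this property: if
\begin{equation}\label{eq:ann}
\sum_j\cT_\theta(u_j,v_j^\lambda)=0\quad\text{in }H_{\mathfrak m}\text{ for all }\theta,
\end{equation}
then $v_j^\lambda=\sum_iA_{ji}u_i$ in $H_{\mathfrak m}$, modulo rigid motions, for a real antisymmetric matrix $A$.
\end{lem}

\begin{proof}
Choose a pattern which maximizes the rank of the linear map
\[
\lambda\mapsto I\lambda=\sum_jd(u_j)\,d(v_j^\lambda).
\]
By analyticity the rank can be computed on any open subset of $H_{\mathfrak m}$. Let $\lambda$ satisfy \eqref{eq:ann}, and write $v_j=v_j^\lambda$. By \eqref{eq:four}, $I\lambda=0$.

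Fix a disc $W\Subset H_{\mathfrak m}$, and add a laminate with direction $\theta$ in a disc $B'\Subset W$. The derivative $\dot I\lambda$ at $f=0$ belongs to the range of $I$, for otherwise the rank would increase for small $f>0$. Let $\mathcal O$ be the space of functions on $W$ which extend holomorphically to $\{(z,\zeta):z,\bar\zeta\in W\}$. By (I), it contains all products of strains of solutions in $W$. Thus $\dot I\lambda$ agrees in $W\setminus\overline{B'}$ with an element of $\mathcal O$.

The derivative $\dot u_j$ satisfies $a(\dot u_j,\psi)=-\int_{B'}\cT_\theta(u_j,\psi)$ for $\psi$ supported in $W$, and similarly for $\dot v_j$. Each is therefore a convolution with the fundamental solution, plus a solution in $W$. Take the coefficients of $e^{\mp4i\theta}$. By \eqref{eq:four}, the two functions
\begin{equation}\label{eq:conv}
x\mapsto\int_{B'}H_k(x-y)\,\mathcal K_k(y,x)\,dy,\qquad k=1,2,
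\end{equation}
agree in $W\setminus\overline{B'}$ with elements of $\mathcal O$. Here
\[
\mathcal K_1(y,x)=\sum_jd(u_j)(y)\,d(v_j)(x)+d(v_j)(y)\,d(u_j)(x),
\]
and $\mathcal K_2$ is the same expression with the factors at $y$ conjugated. The kernels $H_1$ and $H_2$ are the strains $d$ of the fields produced by the sources $\psi\mapsto d(\psi)(0)$ and $\psi\mapsto\overline{d(\psi)(0)}$.

We compute them by Fourier transform. After $w$ is eliminated, the symbol of the operator on $\varphi$ is $(G+K)|\xi|^2$ on vectors parallel to $\xi$, and $G|\xi|^2+S$ on vectors orthogonal to $\xi$. Let $\kappa^2=S/G$, and let $E_1,E_2,E_\kappa$ be the radial fundamental solutions of $-\Delta$, $\Delta^2$ and $\kappa^2-\Delta$, with $E_\kappa$ decaying. Away from the origin,
\[
H_1=4\dbar^4\Big(\frac{E_2}{G+K}-\frac{E_1-E_\kappa}S\Big),\qquad H_2=-\frac S{4G^2}E_\kappa .
\]
The functions $\dbar^4E_1$ and $\dbar^4E_2$ are rational in $(z,\zeta)$. On the other hand,
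\[
E_\kappa=-\frac1{4\pi}I_0(\kappa\sqrt{z\zeta})\log(z\zeta)+\text{an entire function},
\]
where $I_0$ is the modified Bessel function. Hence $H_k=R_k\log(z\zeta)$ plus a function which is single-valued and holomorphic for $z\zeta\ne0$, with $R_k$ entire and not identically zero.

Continue \eqref{eq:conv} analytically as $z$ goes once around $B'$, with $\zeta$ fixed. Elements of $\mathcal O$ return to their initial values, so
\[
\int_{B'}R_k(x-y)\,\mathcal K_k(y,x)\,dy=0,\qquad x\in W\setminus\overline{B'}.
\]
Since $B'$ is arbitrary, $R_k(x-y)\mathcal K_k(y,x)=0$. By analyticity $\mathcal K_1=\mathcal K_2=0$. Regarding $d$ as a vector in $\R^2$, this says
\begin{equation}\label{eq:tensor}
\sum_jd(u_j)(y)\otimes d(v_j)(x)+d(v_j)(y)\otimes d(u_j)(x)=0 .
\end{equation}

We next show that a solution in $H$ with $d=0$ in $W$ is rigid in $H_{\mathfrak m}$. In $W$, both $\vartheta$ and $\sm_0-i\chi$ are holomorphic, so $\chi$ is harmonic. Taking the curl of $\sq=S\gamma$ gives $\Ima\vartheta'=0$. Thus $\widehat{\nabla\varphi}=tI$ for a constant $t$, and $\gamma=0$. By analyticity this holds throughout $H_{\mathfrak m}$. The averages over $B_*$ of $\widehat{\nabla\varphi}$ and of the moment tensor are determined by the Cauchy data on $\partial B_*$; for the moment, test with $(Ax,-\frac12Ax\cdot x)$, $A$ symmetric. These averages are therefore $tI$ and $2KtI$. The constitutive law in $B_*$ gives $\widetilde Kt=Kt$, so $t=0$.

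In particular the $d(u_j)$ are independent over $\R$. Apply to \eqref{eq:tensor}, in the variable $y$, functionals dual to them. This gives $d(v_j)=\sum_iA_{ji}d(u_i)$ with $A$ real, and substitution gives $A+A^T=0$. The previous paragraph, applied to $v_j-\sum_iA_{ji}u_i$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:core}]
Choose a small disc $H\Subset B\setminus\overline{B_R}$, and an interval of radii whose circles lie in $B$ and enclose $H$. Let $r_0,\xi,\Pi$ be given by Lemma \ref{lem:generic}. In what follows $u_j$ is the solution for the load $g_j$. The $u_j$ are independent modulo rigid motions in $H_{\mathfrak m}$, with or without a screen. Indeed, a combination which is rigid there remains rigid up to $\partial\Omega$, by analyticity and uniqueness for the Cauchy problem, and so its load vanishes.

\medskip
\noindent\emph{Step 1. Generic jets.}
There is no screen in this step. Let $W_0$ be a small disc about the point $r_0$. Represent each functional $\lambda$ on $\cJ^N$, linearly in $\lambda$, by $L^2(W_0)$ densities paired with the strains. Let $v_j^\lambda$ be the solutions in $\Omega$ with these sources and zero traction. When a laminate is added in a disc $B'$, the derivative in $f$ of $\lambda$, evaluated at the jets of $(u_j)$, is
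\[
-\int_{B'}\sum_j\cT_\theta(u_j,v_j^\lambda).
\]

Take the pattern given by Lemma \ref{lem:key}, and suppose that \eqref{eq:ann} holds. Then $v_j^\lambda-\sum_iA_{ji}u_i$ is rigid in $H_{\mathfrak m}$, hence also around $W_0$. Test its equation with an entire solution, cut off outside a slightly larger disc. This gives $\lambda=0$.

Consequently there are finitely many points $y_l\in H_{\mathfrak m}$ and directions $\theta_l$ at which the vanishing of $\sum_j\cT_{\theta_l}(u_j,v_j^\lambda)(y_l)$ forces $\lambda=0$. After a small perturbation the points are distinct. Add laminates in small disjoint discs about them. The map from their fractions to $\cJ^N$ is a submersion at $0$, so small positive fractions produce an open set of jets. We fix a pattern for which $\Pi\ne0$, and call its tuple of solutions $U$.

\medskip
\noindent\emph{Step 2. The core.}
Insert a thin undeformed screen centred at $0$, with base radius near $r_0$. In a fixed annulus about $|z|=r_0$ the medium is invariant under rotations, so angular derivatives of solutions are solutions. Iterating Caccioppoli's inequality bounds the $k$th angular derivative of $Y$, in $H^1$ of a smaller annulus, by $C^{k+1}k!\,\|Y\|_{H^1}$. Here $C$ does not depend on the screen. Thus the Cauchy data on $\Gamma_1$ are uniformly analytic. By (II), the exterior field extends to a fixed annulus $\{||z|-r_0|<2\delta\}$, where it is bounded by $C\|Y\|_{H^1}$. As the screen gets thinner the solutions converge in $H^1$, so the exterior fields converge to $U$ locally uniformly in this annulus.

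Choose $c$ so small that $100c<\delta$, that the inclusions in the statement hold, and that Lemma \ref{lem:generic} applies with centres $0,\pm c$ and radii $r_0$, $r_0+3c$. Then choose a sufficiently thin nondegenerate core. Properties i) and ii) now hold, and they persist under small changes of the pattern.

\medskip
\noindent\emph{Step 3. Removing the cokernel.}
Let $q_j$ be the traction of $u_j$ on the circle $|z|=\rho$ of the core. The $q_j$ are independent, and the displacements on this circle of elements of $\cD_0$ include all trigonometric polynomials, modulo rigid motions. So there is a subspace $F_0\subset\cD_0^N$ on which
\begin{equation}\label{eq:F0}
y\mapsto\big(\langle q_i,y_j\rangle-\langle q_j,y_i\rangle\big)_{ij}
\end{equation}
is a bijection onto the antisymmetric matrices.

Let $\cZ,Q,F$ be given by Proposition \ref{prop:fred}. For a pattern $\mathfrak m$ put
\[
\mathcal G(U,x,\mathfrak m)=\mathfrak d_{\mathfrak m}\Phi^M[U,Qx]\in\cD^N .
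\]
This vanishes at $x=0$ and $U=U^{\mathfrak m}$, the exterior fields produced by the loads. Consider the open family of patterns obtained by adding discs to the present one, for which three conditions persist: properties i) and ii) in the form given by Lemma \ref{lem:generic}, the bijectivity of \eqref{eq:F0}, and the invertibility of
\[
\mathcal A_{\mathfrak m}(x,y_0,y)=\partial_x\mathcal G(U^{\mathfrak m},0,\mathfrak m)x-y_0-y .
\]

For $\lambda\in F^*$, let $\ell^\lambda$ be $\lambda$ applied to the $F$-component of $\mathcal A_{\mathfrak m}^{-1}$. It is weakly continuous, vanishes on $F_0$, and equals $-\lambda$ on $F$. Fix $r'<r$ close to $r$. On those elements of $\cD^N$ which extend with finite energy to $r'<|z|<\rho$, the functional $\ell^\lambda$ is bounded in the energy norm. Represent it by the Riesz theorem, and let $v_j^\lambda$ be the solutions in $B_\rho$ with the corresponding sources and zero traction. By Proposition \ref{prop:cauchy} and Step 2, all these objects are differentiable in the fraction $f$ of an added disc $B'$. Moreover, with $U$ held fixed,
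\begin{equation}\label{eq:deriv}
\ell^\lambda(\partial_f\mathcal G)=\int_{B'}\sum_j\cT_\theta(u_j,v_j^\lambda).
\end{equation}

Take the pattern given by Lemma \ref{lem:key}, and suppose that \eqref{eq:ann} holds. By analyticity, $v_j^\lambda-\sum_iA_{ji}u_i$ is rigid in an annulus $r''<|z|<r'$. Let $y\in\cD_0^N$, and let $\chi_0$ be a cutoff equal to $0$ for $|z|\le r''$ and to $1$ near $r'\le|z|\le\rho$. Since $y_j$ is a solution with zero traction,
\[
\ell^\lambda(y)=\sum_ja(v_j^\lambda,\chi_0y_j)=\sum_{i,j}A_{ji}\,a(u_i,\chi_0y_j)=\sum_{i,j}A_{ji}\langle q_i,y_j\rangle .
\]
As $\ell^\lambda$ vanishes on $F_0$, \eqref{eq:F0} gives $A=0$. Then $\ell^\lambda$ vanishes on $F\subset\cD_0^N$, so $\lambda=0$.

As in Step 1, it follows from \eqref{eq:deriv} that we can add $\dim F$ disjoint discs, with fractions $f$, so that the derivative of
\[
(x,y_0,f)\mapsto\mathcal G(U^{\mathfrak m},x,f)-y_0
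\]
at the origin is an isomorphism onto $\cD^N$.

\medskip
\noindent\emph{Step 4. Conclusion.}
The implicit function theorem gives a unique small solution $(x,y_0,f)$ of $\mathcal G(U,x,f)=y_0$, depending continuously on $U$ near $U^{\mathfrak m}$. Fix small positive values $f^*$ of the new fractions, and let $U^*$ be the exterior fields produced by the loads for this pattern. By uniqueness, the solution at $U^*$ is $(0,0,f^*)$. Hence the fractions are positive for $U$ near $U^*$, and they describe true laminates. The fractions of the older discs are left unchanged.

Suppose finally that $U$ is reciprocal. Then so is its inner field $\Phi^M$, and so is $\widehat\Phi^M$. These two tuples have the same tractions $q_j'$ on $|z|=\rho$, and their difference is $y_0$. Therefore
\[
\langle q_i',(y_0)_j\rangle-\langle q_j',(y_0)_i\rangle=0 .
\]
The $q_j'$ are close to the $q_j$, so $y_0=0$ by \eqref{eq:F0}. Thus $\mathcal G=0$, which is iii) with $h=Qx$.
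\end{proof}

\end{document}
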